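\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper,textwidth=16cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mA}{\mathcal A}
\newcommand{\mC}{\mathcal C}
\newcommand{\mD}{\mathcal D}
\newcommand{\mE}{\mathcal E}
\newcommand{\mK}{\mathcal K}
\newcommand{\mP}{\mathcal P}
\newcommand{\mV}{\mathcal V}
\newcommand{\Cat}{\infty\mathrm{Cat}}
\newcommand{\TwoCat}{(\infty,2)\mathrm{Cat}}
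\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\FUN}{\mathrm{FUN}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Mnd}{\mathrm{Mnd}}
\newcommand{\mnd}{\mathrm{mnd}}
\newcommand{\Adj}{\mathrm{Adj}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\lax}{\mathrm{lax}}
\newcommand{\oplax}{\mathrm{oplax}}
\newcommand{\mon}{\mathrm{mon}}
\newcommand{\R}{\mathrm R}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title{Monads and monadic morphisms in arbitrary higher categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the free completion of an $(\infty,2)$-category $\mC$ under Eilenberg-Moore objects. We prove that the $(\infty,2)$-category of monads in $\mC$ is equivalent to the $(\infty,2)$-category of those monadic morphisms of the completion whose target lies in $\mC$. This removes the hypothesis from Heine's duality between monads and monadic morphisms and extends it to non-invertible 2-morphisms. We deduce the duality for $(\infty,n)$-categories for all $2\leq n\leq\infty$, and show that a functor has a reflection into monadic functors exactly if it has an absolute codensity monad. As an application, the formation of monads is itself a monad on $(\infty,2)$-categories, whose multiplication composes monads along distributive laws.
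\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A monad can be reconstructed from the forgetful functor on its algebras. In higher category theory this is a practical tool: a morphism of monads involves infinitely many coherences, whereas a morphism of forgetful functors is one commutative square. Heine \cite[Theorem 1.1]{Heine} proved the following form of this reconstruction. If an $(\infty,2)$-category $\mC$ admits Eilenberg-Moore objects, there is an adjunction of $\infty$-categories
\begin{equation}\label{heine}
\Fun([1],\mC)^{\R}\rightleftarrows \mathrm{Mon}(\mC)^{\op}
\end{equation}
between right adjoint morphisms and monads, whose right adjoint is an embedding onto the monadic morphisms.

This theorem has three restrictions. First, it assumes that all Eilenberg-Moore objects exist. This fails already for the delooping of the category of vector spaces, where monads are algebras. Second, it compares $\infty$-categories and so discards the non-invertible higher morphisms. Third, it only reflects right adjoint morphisms. We remove the first two restrictions and determine how far the third can be relaxed.

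Let $\Mnd(\mC)$ be the $(\infty,2)$-category of 2-functors from the walking monad to $\mC$ and lax transformations. A morphism from a monad $T$ on $X$ to a monad $S$ on $X'$ is a morphism $f:X\to X'$ with a 2-morphism $Sf\to fT$ coherently compatible with both monad structures. Let
\[
\Ar(\mC)^\mon\subset\Ar(\mC)^\R\subset\Ar(\mC):=\FUN([1],\mC)
\]
be the full subcategories of monadic and of right adjoint morphisms. Taking the monad of an adjunction defines a 2-functor $\End:\Ar(\mC)^\R\to\Mnd(\mC)$.

\begin{theorem}[Theorem \ref{duality}]\label{A}
Let $\mC$ be any $(\infty,2)$-category.
\begin{enumerate}
\item The 2-functor $\End$ restricts to an embedding of $(\infty,2)$-categories $\Ar(\mC)^\mon\to\Mnd(\mC)$ onto the monads that have an Eilenberg-Moore object.
\item A right adjoint morphism $g'$ is monadic if and only if the functor
\[
\Mor_{\Ar(\mC)}(g,g')\to\Mor_{\Mnd(\mC)}(\End(g),\End(g'))
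\]
is an equivalence for every right adjoint morphism $g$.
\item The 2-functor $\End$ has a right adjoint if and only if $\mC$ admits Eilenberg-Moore objects. The right adjoint is then an embedding onto $\Ar(\mC)^\mon$.
\end{enumerate}
\end{theorem}

So a duality that accounts for all monads of $\mC$ needs more objects than $\mC$ provides. We adjoin them universally.

\begin{theorem}[Theorem \ref{completion}]\label{B}
Every $(\infty,2)$-category $\mC$ embeds into a free completion $\EM(\mC)$ under Eilenberg-Moore objects. Every object of $\EM(\mC)$ is the Eilenberg-Moore object of a monad in $\mC$. There is an equivalence of $(\infty,2)$-categories, natural in $\mC$,
\[
\Mnd(\mC)\simeq\Ar(\EM(\mC))^\mon\times_{\EM(\mC)}\mC,
\]
where the pullback is along evaluation at the target.
\end{theorem}

Theorem \ref{completion} also computes the morphism $\infty$-categories. In particular, a morphism of monads $T\to S$ is a morphism $f$ together with a left $S$-action on the free right $T$-module $fT$.

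Since Theorem \ref{A} has no hypothesis, we can apply it after a change of enrichment, which may create new monads. This gives the duality in every dimension.

\begin{theorem}[Theorem \ref{enriched}]\label{C}
Let $2\leq n\leq\infty$ and let $\mC$ be an $(\infty,n)$-category. The monads in $\mC$ form an $(\infty,n)$-category $\Mnd(\mC)$. It is equivalent to the $(\infty,n)$-category of monadic morphisms of presheaves on $\mC$ with representable target. If $\mC$ admits Eilenberg-Moore objects, there is a localization of $(\infty,n)$-categories $\Ar(\mC)^\R\rightleftarrows\Mnd(\mC)$ whose local objects are the monadic morphisms.
\end{theorem}

In Theorem \ref{C} the coherences of a morphism of monads are invertible. If they are allowed to be lax, the duality fails for $n\geq3$ (Remark \ref{fullylax}).

Next we turn to morphisms without a left adjoint. We say that $g:Y\to X$ has an \emph{absolute codensity monad} if the right Kan extension of $g$ along itself exists and is preserved by every morphism out of $X$. Right adjoints have this property, and so do all localization functors $Y\to Y[W^{-1}]$.

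\begin{theorem}[Theorem \ref{reflection}]\label{D}
Let $\mC$ be an $(\infty,2)$-category that admits Eilenberg-Moore objects. Every morphism with an absolute codensity monad has a reflection into $\Ar(\mC)^\mon$. For $\mC=\Cat$ no other morphism has such a reflection.
\end{theorem}

Finally, we consider distributive laws, which are the objects of $\Mnd(\Mnd(\mC))$. Monadic morphisms of $\EM(\mC)$ are closed under composition, and Theorem \ref{B} transports this composition to monads.

\begin{theorem}[Theorem \ref{mndmonad}]\label{E}
The functor $\Mnd:\TwoCat\to\TwoCat$ underlies a monad. Its unit forms identity monads. Its multiplication sends a distributive law between $T$ and $S$ to a monad with underlying endomorphism $ST$.
\end{theorem}

For the proof of Theorem \ref{A} we adopt Heine's idea of viewing a diagram of monads as one monad in an $(\infty,2)$-category of diagrams and oplax transformations. We then use that the walking 2-morphism is a retract of the Gray square $[1]\otimes[1]$. This reduces the problem to diagrams of shape $[1]$, where it becomes a statement about modules in comma $\infty$-categories.

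\subsubsection*{Relation to other work}

The closest earlier results are Heine's theorem \eqref{heine} and the work of Haugseng \cite[Theorems 1.1, 1.2]{Haugseng}. Haugseng obtains the localization on the level of $(\infty,2)$-categories for $\Cat$ and for $\infty$-cosmoi, building on Riehl-Verity \cite{RV} and Zaganidis \cite{Zaganidis}. We use his definition of $\Mnd(\mC)$, but not the results of Zaganidis. In a remark in \cite[\S4.1]{Heine}, Heine outlines how fibrations of $(\infty,2)$-categories would enhance \eqref{heine} to $(\infty,2)$-categories when $\mC$ admits Eilenberg-Moore objects. Theorem \ref{A} contains that enhancement. Monadic morphisms in $(\infty,2)$-categories are also studied by Stefanich \cite{Stefanich}.

For ordinary 2-categories the duality and the monad $\Mnd$ go back to Street \cite{Street}, and distributive laws to Beck \cite{Beck}. The free completion of an ordinary 2-category is due to Lack-Street \cite{LS}, and we follow their argument that the completion ends after one step. Proposition \ref{arrow} is a coherent instance of Lack's lifting of limits to lax morphisms \cite{Lack}; Heine \cite[\S4.1]{Heine} proves the analogous statement for his model of oplax transformations. Retracts of Gray cubes were studied by Campbell-Maehara and Campion \cite{Campion}. Kositsyn \cite{Kositsyn} defines coherent distributive laws and constructs a composite monad from them. Over a fixed target, the relation between codensity monads and monadic reflections is classical \cite{Dubuc,Street}. Absoluteness enters Theorem \ref{D} because the target varies.

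\subsubsection*{Notation and terminology}

We enlarge the universe when necessary, so that a given $(\infty,2)$-category is small. An embedding is a fully faithful functor. We write
\begin{itemize}
\item $\Mor_\mC(X,Y)$ for morphism $\infty$-categories and $\Map$ for mapping spaces,
\item $\FUN(\mA,\mC)$ for the $(\infty,2)$-category of 2-functors,
\item $\mC^\op$ for the reversal of the 1-morphisms, and $\mP(\mC):=\FUN(\mC^\op,\Cat)$.
\end{itemize}
We use the basic theory of weighted limits and Kan extensions from \cite{HeineW,AHM}. In particular, $\mP(\mC)$ admits small weighted limits and the Yoneda embedding preserves them. Weighted limits and colimits of 2-functors can be formed objectwise. If $i:\mA\to\mA'$ is an embedding of small $(\infty,2)$-categories and $\mD$ admits small weighted limits, then restriction $\FUN(\mA',\mD)\to\FUN(\mA,\mD)$ has a fully faithful right adjoint $i_*$, and $i_*F(a)$ is the limit of $F$ weighted by $\Mor_{\mA'}(a,i(-))$.

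\section{Monads and their modules}

In this section we recall what we need about lax transformations and Eilenberg-Moore objects. Then we construct Eilenberg-Moore objects among oplax arrows (Proposition \ref{arrow}).

\subsection{Lax transformations}

Let $\otimes$ be the Gray tensor product \cite{GHL}, with the conventions of \cite[\S2.2]{AGH}. It is associative and unital, and there are natural equivalences
\begin{equation}\label{gray}
\Map(\mK,\FUN^\lax(\mA,\mC))\simeq\Map(\mK\otimes\mA,\mC)\simeq\Map(\mA,\FUN^\oplax(\mK,\mC)).
\end{equation}
The product $[1]\otimes[1]$ is the walking lax square. Every object of $\mK\otimes\mA$ comes from a pair of objects. Hence for an embedding $\mC\subset\mD$, the $(\infty,2)$-category $\FUN^\lax(\mA,\mC)$ is the full subcategory of $\FUN^\lax(\mA,\mD)$ of 2-functors with values in $\mC$.

An oplax transformation is \emph{strong} if its naturality 2-morphisms are invertible. The next statement is \cite[\S2.8]{AGH} together with the dual of \cite[Theorem B]{AGH}; see also \cite[Theorem 4.6]{Haugseng}.

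\begin{fact}\label{strong}
The 2-functor $\FUN(\mK,\mC)\to\FUN^\oplax(\mK,\mC)$ is the inclusion of the wide, locally full subcategory of strong transformations. A morphism of $\FUN^\oplax(\mK,\mC)$ has a left adjoint if and only if it is strong and each of its components has a left adjoint.
\end{fact}

We set $\Ar^\oplax(\mC):=\FUN^\oplax([1],\mC)$, with evaluations $\ev_0,\ev_1$ at source and target. We use the standard description of its morphisms. See \cite{BB,AHM}, and \cite[Theorem 3.0.7]{GHLfib} for the second part.

\begin{fact}\label{hom}
Let $\mD=\Ar^\oplax(\mC)$ and let $u:Z\to Z'$ and $v:X\to X'$ be objects of $\mD$.
\begin{enumerate}
\item Via $(\ev_0,\ev_1)$ the $\infty$-category $\Mor_\mD(u,v)$ is the comma $\infty$-category of triples
\[
(a:Z\to X,\quad b:Z'\to X',\quad bu\to va).
\]
\item The commutative square $c_u=(\id_Z,u):\id_Z\to u$ is $\ev_1$-cocartesian. That is, the following square, which is 2-natural in $v$, is a pullback:
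\begin{equation}\label{cocart}
\begin{tikzcd}
\Mor_\mD(u,v)\ar[r,"c_u^*"]\ar[d,"\ev_1"']&\Mor_\mD(\id_Z,v)\ar[d,"\ev_1"]\\
\Mor_\mC(Z',X')\ar[r,"u^*"]&\Mor_\mC(Z,X').
\end{tikzcd}
\end{equation}
\end{enumerate}
\end{fact}

\subsection{Eilenberg-Moore objects}

\begin{notation}
Let $\Adj$ be the walking adjunction, with objects $x,y$ and right adjoint $r:y\to x$. Let $\iota:\mnd\subset\Adj$ be the full subcategory spanned by $x$, and let $W:=\Mor_\Adj(y,\iota(-)):\mnd\to\Cat$.
\end{notation}

An \emph{adjunction} in $\mC$ is a 2-functor $\Adj\to\mC$. By \cite[\S4.4]{RV}, evaluation at $r$ identifies $\Map(\Adj,\mC)$ with the subspace of right adjoints in $\Map([1],\mC)$. A \emph{monad} on $X\in\mC$ is a 2-functor $T:\mnd\to\mC$ with value $X$. The endomorphisms of $x$ form the augmented simplex category $\Delta_+$, the free monoidal $\infty$-category on an associative algebra. So a monad on $X$ is the same as an associative algebra in $\Mor_\mC(X,X)$.

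For a monad $T$ on an $\infty$-category $B$ we set
\[
B^T:=\Mor_{\FUN(\mnd,\Cat)}(W,T).
\]
Evaluation at the module $r\in W(x)$ gives a functor $B^T\to\LMod_T(B)$ over $B$, natural in $T\in\FUN(\mnd,\Cat)$. Both sides are monadic over $B$ by \cite[\S\S6--7]{RV} and \cite[\S4.7.3]{HA}, and the functor preserves free objects. So it is an equivalence by \cite[Corollary 4.7.3.16]{HA}. Thus the following definition agrees with that of \cite[\S3.3]{Heine}.

\begin{definition}
Let $T$ be a monad on $X\in\mC$. A \emph{$T$-module} with source $Y$ is an object of $\Mor_\mC(Y,X)^T$. It is an \emph{Eilenberg-Moore object} if the induced functor $\Mor_\mC(Z,Y)\to\Mor_\mC(Z,X)^T$ is an equivalence for every $Z$, that is, if it is a $W$-weighted limit of $T$. We then write $U_T:X^T\to X$ for the underlying morphism, and call such morphisms \emph{monadic}.
\end{definition}

The right adjoint of an adjunction $A$ is a module over the monad $\iota^*A$. We call $A$ monadic if this module is an Eilenberg-Moore object.

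\begin{lemma}\label{objects}
Restriction along $\iota$ identifies the space of monadic adjunctions in $\mC$ with the space of monads in $\mC$ that have an Eilenberg-Moore object. Every monadic morphism is a right adjoint, and an adjunction is monadic if and only if its right adjoint is monadic.
\end{lemma}

\begin{proof}
The 2-functor $\iota_*:\FUN(\mnd,\mP(\mC))\to\FUN(\Adj,\mP(\mC))$ is an embedding, and $\iota_*T(y)$ is the $W$-weighted limit of $T$. So its essential image consists of the monadic adjunctions. For a monad $T$ in $\mC$, the adjunction $\iota_*T$ lies in $\mC$ exactly if $T$ has an Eilenberg-Moore object in $\mC$. This proves the first claim. The others follow because $U_T$ is the right adjoint of $\iota_*T$ and an adjunction is determined by its right adjoint.
\end{proof}

In particular, a right adjoint $g$ is monadic if and only if every functor $\Mor_\mC(Z,g)$ is monadic.

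\begin{construction}\label{end}
Let $\Mnd(\mC):=\FUN^\lax(\mnd,\mC)$. By \eqref{gray}, a 2-functor $\mK\to\FUN^\lax(\Adj,\mC)$ is a right adjoint morphism of $\FUN^\oplax(\mK,\mC)$. By Fact \ref{strong}, this is a 2-functor $\mK\to\Ar(\mC)^\R$. Hence evaluation at $r$ gives an equivalence $\FUN^\lax(\Adj,\mC)\simeq\Ar(\mC)^\R$, as in \cite[Theorem 1.1]{Haugseng}. Restriction along $\iota$ therefore defines a 2-functor, natural in $\mC$,
\[
\End:\Ar(\mC)^\R\to\Mnd(\mC).
\]
\end{construction}

\subsection{Eilenberg-Moore objects of oplax arrows}

\begin{definition}
A span of $\infty$-categories $B\xleftarrow{p}E\xrightarrow{q}B'$ is a \emph{bifibration} if the functors
\begin{equation}\label{bifib}
E^{[1]}\times_{B'^{[1]}}B'\to E\times_BB^{[1]},\qquad
E^{[1]}\times_{B^{[1]}}B\to B'^{[1]}\times_{B'}E,
\end{equation}
which send $\alpha:e\to e'$ to $(e,p\alpha)$ and $(q\alpha,e')$, are equivalences.
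\end{definition}

Full faithfulness of the first functor, applied to $\alpha$ and an identity morphism, shows that every morphism inverted by $q$ is $p$-cocartesian. Essential surjectivity provides lifts of this kind. So $p$ is a cocartesian fibration whose cocartesian morphisms are those inverted by $q$. The second equivalence shows that every fiber $E_a$ of $p$ is a right fibration over $B'$.

\begin{example}\label{comma}
For a functor $h:B\to B'$, the comma $\infty$-category of triples $(a,b,b\to ha)$ is a bifibration. The projection $p$ has the fully faithful right adjoint $a\mapsto(a,ha,\id)$.
\end{example}

If $p$ has a fully faithful right adjoint $i$, then $i(a)$ is a final object of $E_a$.

\begin{lemma}\label{compare}
Consider a map of bifibrations $E_1\to E_2$ that lies over equivalences $B_1\simeq B_2$ and $B_1'\simeq B_2'$. Suppose that every fiber of $E_1\to B_1$ has a final object, which is sent to a final object of the corresponding fiber of $E_2\to B_2$. Then $E_1\to E_2$ is an equivalence.
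\end{lemma}

\begin{proof}
The map preserves the morphisms inverted by $q$. So it is a map of cocartesian fibrations, and it suffices to consider fibers. A right fibration over $B'$ with final object $e$ is equivalent to $B'_{/qe}$. Hence a map of right fibrations that preserves a final object is an equivalence.
\end{proof}

\begin{lemma}\label{modules}
Let $(B,T)\xleftarrow{p}(E,R)\xrightarrow{q}(B',S)$ be a span in $\FUN(\mnd,\Cat)$. Suppose that the underlying span is a bifibration and that the underlying functor of $p$ has a fully faithful right adjoint $i$.
\begin{enumerate}
\item The span $B^T\leftarrow E^R\to B'^S$ is a bifibration.
\item The functor $E^R\to B^T$ has a fully faithful right adjoint $\bar\imath$. A module lies in the essential image of $\bar\imath$ if and only if its underlying object lies in the essential image of $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): The functors \eqref{bifib} are built from pullbacks and cotensors, so they underlie morphisms of $\FUN(\mnd,\Cat)$. These morphisms are equivalences because their underlying functors are. The 2-functor corepresented by $W$ preserves pullbacks and cotensors.

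(2): We view $p$ as a $\Delta_+$-linear functor. By \cite[Corollary 7.3.2.7]{HA}, its right adjoint is lax linear, and the adjunction, with its unit and counit, lifts to modules. The forgetful functors are conservative. So the lifted counit is invertible, and the lifted unit is invertible at a module exactly if the unit is invertible at the underlying object.
\end{proof}

\begin{proposition}\label{arrow}
Let $\mC$ be an $(\infty,2)$-category and $\mD=\Ar^\oplax(\mC)$.
\begin{enumerate}
\item An adjunction in $\mD$ is monadic if its images under $\ev_0$ and $\ev_1$ are monadic.
\item Let $R$ be a monad in $\mD$ whose images under $\ev_0$ and $\ev_1$ have Eilenberg-Moore objects. Then $R$ has an Eilenberg-Moore object, which is preserved by $\ev_0$ and $\ev_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R$ be a monad on an object $v:X\to X'$ of $\mD$, and let $T=\ev_0R$ and $S=\ev_1R$. Since \eqref{cocart} is 2-natural in $v$, it gives for every $u:Z\to Z'$ an equivalence
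\begin{equation}\label{pullback}
\Mor_\mD(u,v)^R\simeq\Mor_\mD(\id_Z,v)^R\times_{\Mor_\mC(Z,X')^S}\Mor_\mC(Z',X')^S.
\end{equation}
The span $\Mor_\mC(Z,X)\leftarrow\Mor_\mD(\id_Z,v)\to\Mor_\mC(Z,X')$ is also 2-natural in $v$. By Fact \ref{hom} it has the form of Example \ref{comma}. So by Lemma \ref{modules} the span
\begin{equation}\label{span}
\Mor_\mC(Z,X)^T\leftarrow\Mor_\mD(\id_Z,v)^R\to\Mor_\mC(Z,X')^S
\end{equation}
is a bifibration. Its left leg has a fully faithful right adjoint $\bar\imath$, whose essential image consists of the modules with strong underlying morphism.

We first prove the following claim: an $R$-module $M:w\to v$ is an Eilenberg-Moore object if its underlying morphism is strong and $\ev_0M,\ev_1M$ are Eilenberg-Moore objects.

Write $w:Y\to Y'$. We have to show that $M_*:\Mor_\mD(u,w)\to\Mor_\mD(u,v)^R$ is an equivalence for every $u:Z\to Z'$. The module $M$ induces a map from the pullback square \eqref{cocart} for $w$ to the pullback square \eqref{pullback}. On the two lower corners this map is induced by $\ev_1M$ and so is an equivalence. Thus we can assume that $u=\id_Z$. Then $M_*$ is part of a map from the bifibration
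\[
\Mor_\mC(Z,Y)\leftarrow\Mor_\mD(\id_Z,w)\to\Mor_\mC(Z,Y')
\]
to \eqref{span}, which is an equivalence on both outer terms. Every fiber over $\Mor_\mC(Z,Y)$ has a final object, which is a strong morphism. Its composite with $M$ is strong, hence final in its fiber of \eqref{span}. Lemma \ref{compare} proves the claim.

(1) follows from the claim, because right adjoints in $\mD$ are strong by Fact \ref{strong}.

(2): We take $Z=X^T$ in \eqref{span} and set $N:=\bar\imath(U_T)$. The $S$-module $\ev_1N\in\Mor_\mC(X^T,X')^S$ is equivalent to $U_Sw$ for a morphism $w:X^T\to X'^S$. By \eqref{pullback} for $u=w$, the pair $(N,U_S)$ defines an $R$-module $M:w\to v$ with $Mc_w\simeq N$ and $\ev_1M\simeq U_S$. The square $c_w$ commutes and $\ev_0c_w$ is the identity. So $\ev_0M\simeq\ev_0N\simeq U_T$ as $T$-modules, and the naturality 2-morphism of $M$ is that of $N$, which is invertible. The claim applies to $M$.
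\end{proof}

\section{The duality in an arbitrary $(\infty,2)$-category}

In this section we prove Theorems \ref{A} and \ref{D}.

\subsection{Absolute codensity monads}

\begin{definition}
Let $g:Y\to X$ and $T:X\to X$ be morphisms of $\mC$. A 2-morphism $\alpha:Tg\to g$ exhibits $T$ as the \emph{absolute codensity monad} of $g$ if for all $X'\in\mC$ and $h,f:X\to X'$ the map
\[
\Map(h,fT)\to\Map(hg,fg),\qquad\beta\mapsto f\alpha\circ\beta g,
\]
is an equivalence.
\end{definition}

The case $f=\id_X$ says that $T$ is an endomorphism object of $g$. So $T$ is a monad and $g$ is a $T$-module with action $\alpha$ by \cite[\S4.7.1]{HA}.

\begin{example}\label{radj}
Let $g$ have a left adjoint $\ell$ with counit $\varepsilon$. Then $g\varepsilon$ exhibits $g\ell$ as the absolute codensity monad of $g$, because precomposition with $g$ is left adjoint to precomposition with $\ell$.
\end{example}

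\begin{lemma}\label{local}
Let $g_1:Y_1\to X$ be a right adjoint with monad $T$ and counit $\varepsilon$. Let $\kappa:Y\to Y_1$ be a morphism and $g=g_1\kappa$. The following conditions are equivalent:
\begin{enumerate}
\item The 2-morphism $g_1\varepsilon\kappa:Tg\to g$ exhibits $T$ as the absolute codensity monad of $g$.
\item For all $h,f:X\to X'$ the map $\kappa^*:\Map(hg_1,fg_1)\to\Map(hg,fg)$ is an equivalence.
\end{enumerate}
They imply that $\Mor_{\Ar(\mC)}(g_1,g')\to\Mor_{\Ar(\mC)}(g,g')$ is an equivalence for every monadic morphism $g'$.
\end{lemma}

\begin{proof}
The map $\Map(h,fT)\to\Map(hg,fg)$ is the composite of the equivalence $\Map(h,fT)\simeq\Map(hg_1,fg_1)$ of Example \ref{radj} with $\kappa^*$. So (1) and (2) are equivalent.

Let $g'=U_S$ for a monad $S$ on $X'$. Let $I\subset\Mor_\mC(Y,X')$ and $I_1\subset\Mor_\mC(Y_1,X')$ be the essential images of $g^*$ and $g_1^*$. Both are stable under postcomposition with $S$. Hence
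\[
\Mor_{\Ar(\mC)}(g,g')\simeq\Mor_\mC(X,X')\times_{\Mor_\mC(Y,X')}\Mor_\mC(Y,X')^S\simeq\Mor_\mC(X,X')\times_II^S,
\]
and likewise for $g_1$. By (2), the equivariant functor $\kappa^*:I_1\to I$ is an equivalence.
\end{proof}

\subsection{A classification of monadic morphisms}

\begin{theorem}\label{duality}
Let $\mC$ be an $(\infty,2)$-category and $\Mnd(\mC)'\subset\Mnd(\mC)$ the full subcategory of monads that have an Eilenberg-Moore object.
\begin{enumerate}
\item The 2-functor $\End$ restricts to an equivalence $\Ar(\mC)^\mon\simeq\Mnd(\mC)'$.
\item A right adjoint $g'$ is monadic if and only if for every right adjoint $g$ the following functor is an equivalence:
\begin{equation}\label{endmap}
\Mor_{\Ar(\mC)}(g,g')\to\Mor_{\Mnd(\mC)}(\End(g),\End(g')).
\end{equation}
\item A monad $S$ has an Eilenberg-Moore object if and only if the presheaf $\Mor_{\Mnd(\mC)}(\End(-),S)$ on $\Ar(\mC)^\R$ is representable. So $\End$ has a right adjoint 2-functor if and only if $\mC$ admits Eilenberg-Moore objects. The right adjoint is then an embedding onto $\Ar(\mC)^\mon$.
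\end{enumerate}
\end{theorem}

\begin{proof}
(1): Equivalences of $(\infty,2)$-categories are detected by mapping out of the walking $k$-morphisms $C_k$ for $k=0,1,2$. Both $C_0$ and $C_1$ are retracts of $C_2$. Moreover $C_2$ is a retract of the lax square $Q=[1]\otimes[1]$: the section selects the 2-morphism, and the retraction collapses two opposite edges. So it suffices to show that
\begin{equation}\label{square}
\Map(Q,\Ar(\mC)^\mon)\to\Map(Q,\Mnd(\mC)')
\end{equation}
is an equivalence.

Let $\mE=\FUN^\oplax(Q,\mC)$. By associativity of the Gray product, $\mE\simeq\Ar^\oplax(\Ar^\oplax(\mC))$. By \eqref{gray} and Construction \ref{end}, the source of \eqref{square} is the space of adjunctions in $\mE$ whose four components in $\mC$ are monadic. The target is the space of monads in $\mE$ whose four components have Eilenberg-Moore objects. The map is restriction along $\iota$.

Two applications of Proposition \ref{arrow} (1) show that every adjunction in the source is monadic in $\mE$. So \eqref{square} is an inclusion of path components by Lemma \ref{objects}. Two applications of Proposition \ref{arrow} (2) show that every monad in the target has an Eilenberg-Moore object in $\mE$ that is preserved by all four evaluations. So \eqref{square} is surjective on path components.

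(2): The Yoneda embedding preserves monadic morphisms and induces embeddings $\Ar(\mC)\subset\Ar(\mP(\mC))$ and $\Mnd(\mC)\subset\Mnd(\mP(\mC))$. So we can compute in $\mP(\mC)$.

Let $g$ be the right adjoint of an adjunction $A$ with monad $T$. The unit $A\to\iota_*\iota^*A$ gives a morphism $\kappa_g:g\to U_T$ in $\Ar(\mP(\mC))^\R$ that is inverted by $\End$. The unit is a natural transformation of 2-functors on $\Adj$, so the action of $T$ on $U_T$ restricts along $\kappa_g$ to the canonical action on $g$. By Example \ref{radj} and Lemma \ref{local}, precomposition with $\kappa_g$ is an equivalence $\Mor(U_T,g')\simeq\Mor(g,g')$ for every monadic $g'$. By (1) for $\mP(\mC)$, the functor \eqref{endmap} is an equivalence for the pair $(U_T,g')$. Hence it is one for $(g,g')$.

Applying this in $\mP(\mC)$, we obtain for every monad $S$ on $X'\in\mC$ an equivalence
\begin{equation}\label{represent}
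\Mor_{\Mnd(\mC)}(\End(g),S)\simeq\Mor_{\Ar(\mP(\mC))}(g,U_S),
\end{equation}
natural in $g\in\Ar(\mC)^\R$. Now let $g':Y'\to X'$ be a right adjoint with monad $S$. Under \eqref{represent}, the functor \eqref{endmap} is postcomposition with $\kappa_{g'}$. For $g=\id_Z$ this is the comparison functor $\Mor_\mC(Z,Y')\to\Mor_\mC(Z,X')^S$. This proves the converse.

(3): If $U_S$ lies in $\mC$, it represents the presheaf by \eqref{represent}. Conversely, a representing object $g':Y'\to X''$ comes with a morphism $g'\to U_S$ that is inverted by $\Mor(g,-)$ for all $g\in\Ar(\mC)^\R$. Taking $g=\id_Z$ for $Z\in\mC$ shows that $Y'\to X'^S$ is an equivalence of presheaves. So $S$ has an Eilenberg-Moore object in $\mC$. If this holds for all $S$, the right adjoint sends $S$ to $U_S$, and the counit $\End(U_S)\to S$ is an equivalence.
\end{proof}

\begin{remark}
If $\mC$ admits Eilenberg-Moore objects, comparison with \eqref{heine} identifies the underlying $\infty$-category of $\Mnd(\mC)$ with Heine's $\mathrm{Mon}(\mC)^\op$. The adjunction of Theorem \ref{duality} (3) then refines \eqref{heine}, since both right adjoints are the inclusion of the monadic morphisms.
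\end{remark}

\subsection{A classification of morphisms with a monadic reflection}

A \emph{monadic reflection} of $g\in\Ar(\mC)$ is a morphism $g\to g_1$ to a monadic morphism that induces an equivalence $\Mor(g_1,g')\simeq\Mor(g,g')$ for every monadic $g'$. An object $X$ \emph{has binary coproducts} if the diagonal $X\to X\times X$ has a left adjoint. A morphism $m$ is \emph{fully faithful} if all functors $\Mor_\mC(Z,m)$ are.

\begin{theorem}\label{reflection}
Let $g:Y\to X$ be a morphism in an $(\infty,2)$-category $\mC$.
\begin{enumerate}
\item If $g$ has an absolute codensity monad $T$ and $T$ has an Eilenberg-Moore object, then $g\to U_T$ is a monadic reflection.
\item Suppose that $\mC$ admits binary products and cotensors with $[1]$, and that every object has a fully faithful morphism to an object with binary coproducts. Then every monadic reflection arises as in (1).
\end{enumerate}
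The hypothesis of (2) holds for $\mC=\Cat$.
\end{theorem}

\begin{proof}
(1): The $T$-module $g$ factors as $U_T\kappa$, and we apply Lemma \ref{local}.

(2): Let $g\to g_1$ be a monadic reflection. Identities are monadic, and $\Mor(g,\id_{X'})\simeq\Mor_\mC(X,X')$. So $g\to g_1$ is an equivalence on targets, and we can write $g=g_1\kappa$. It remains to check condition (2) of Lemma \ref{local} for $h,f:X\to X'$. After composing with a fully faithful morphism, we can assume that $X'$ has binary coproducts.

We claim that $\partial:X'^{[1]}\to X'\times X'$ is monadic. For $Z\in\mC$, the $\infty$-category $B=\Mor_\mC(Z,X')$ has binary coproducts, which are preserved by precomposition. So $B^{[1]}\to B\times B$ has the left adjoint $(a,b)\mapsto(a\to a\amalg b)$, and these left adjoints commute with precomposition. Hence $\partial$ has a left adjoint by \cite[Appendix B]{Heine}. The functor $B^{[1]}\to B\times B$ is conservative. A simplicial object of $B^{[1]}$ with split image in $B\times B$ has a colimit, which is formed objectwise. The claim follows from the monadicity theorem \cite[Theorem 4.7.3.5]{HA}.

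Thus $\Mor(g_1,\partial)\to\Mor(g,\partial)$ is an equivalence over $\Mor_\mC(X,X'\times X')$. Its fiber over $(h,f)$ is $\kappa^*:\Map(hg_1,fg_1)\to\Map(hg,fg)$.

Finally, a small $\infty$-category embeds into its closure under finite coproducts in presheaves of spaces.
\end{proof}

\begin{example}
If $g:Y\to X$ is a functor that universally inverts a class of morphisms, then precomposition with $g$ is fully faithful. So the monadic reflection of $g$ is $\id_X$, although $g$ need not have a left adjoint.

The functor $\emptyset\to *$ has a codensity monad, which is not absolute: take for $h,f$ two distinct objects of a discrete category. So this functor has no monadic reflection, and the localization \eqref{heine} does not extend to all of $\Ar(\Cat)$.

Some hypothesis is needed in (2). In the full subcategory of $\Cat$ spanned by the $\infty$-groupoids, the monadic morphisms are the equivalences. There $\emptyset\to *$ has the monadic reflection $\id_*$, but still has no absolute codensity monad.
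\end{example}

\section{The Eilenberg-Moore completion}

In this section we construct the free completion, classify all monads by monadic morphisms, and use the classification to compose monads.

\subsection{A classification of all monads}

\begin{lemma}\label{kleisli}
A left adjoint functor $f:A\to B$ of $\infty$-categories is monadic as a morphism $B\to A$ of $\Cat^\op$ if and only if it is essentially surjective.
\end{lemma}

\begin{proof}
Let $r$ be the right adjoint of $f$. The morphism is monadic if and only if $f^*:\Fun(B,Z)\to\Fun(A,Z)$, which is right adjoint to $r^*$, is monadic for every $Z$.

Let $f$ be essentially surjective. Then $f^*$ is conservative. An $f^*$-split simplicial object is split at every object of $B$. So it has an objectwise colimit, which $f^*$ preserves. Hence $f^*$ is monadic.

Conversely, let all $f^*$ be monadic and let $B'\subset B$ be the essential image of $f$. The functor $A\to B'$ is essentially surjective and left adjoint to $r|_{B'}$. So $\Fun(B,Z)\to\Fun(B',Z)$ is a functor between $\infty$-categories monadic over $\Fun(A,Z)$, and it preserves free objects. It is an equivalence by \cite[Corollary 4.7.3.16]{HA}. As this holds for all $Z$, we have $B'=B$.
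\end{proof}

\begin{notation}
Let $\mC^\dagger:=\FUN(\mC,\Cat)^\op$. We regard $\mC$ as a full subcategory of $\mC^\dagger$ via $X\mapsto\Mor_\mC(X,-)$, so that $\Mor_{\mC^\dagger}(\Phi,X)\simeq\Phi(X)$. Let $\EM(\mC)\subset\mC^\dagger$ be the full subcategory of objects that have a monadic morphism to an object of $\mC$.

For a monad $T$ on $X\in\mC$ let $\Kl_T:\mC\to\Cat$ be its Eilenberg-Moore object in $\mC^\dagger$.
\end{notation}

Weighted limits in $\mC^\dagger$ exist and are objectwise weighted colimits. So by Lemma \ref{kleisli}, the $\infty$-category $\Kl_T(X')$ receives an essentially surjective left adjoint from $\Mor_\mC(X,X')$ whose monad is $(-)\circ T$. In other words, it is the $\infty$-category of free right $T$-modules in $\Mor_\mC(X,X')$. Note that $\EM(\mC)$ is small if $\mC$ is.

\begin{theorem}\label{completion}
Let $\mC$ be an $(\infty,2)$-category.
\begin{enumerate}
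\item The $(\infty,2)$-category $\EM(\mC)$ admits Eilenberg-Moore objects, and its monadic morphisms are closed under composition.
\item Let $\mD$ admit Eilenberg-Moore objects. Restriction is an equivalence
\[
\FUN^{\EM}(\EM(\mC),\mD)\simeq\FUN(\mC,\mD),
\]
where the left side is the full subcategory of 2-functors preserving Eilenberg-Moore objects.
\item The 2-functor $\End$ induces an equivalence, natural in $\mC$,
\[
\Ar(\EM(\mC))^\mon\times_{\EM(\mC)}\mC\simeq\Mnd(\mC).
\]
\item For monads $T$ on $X$ and $S$ on $X'$ in $\mC$ there are equivalences
\begin{align*}
\Mor_{\EM(\mC)}(X^T,X'^S)&\simeq\LMod_S(\Kl_T(X')),\\
\Mor_{\Mnd(\mC)}(T,S)&\simeq\Mor_\mC(X,X')\times_{\Kl_T(X')}\LMod_S(\Kl_T(X')).
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
(1): The evaluations $\mC^\dagger\to\Cat^\op$ preserve and jointly detect weighted limits. By Lemma \ref{kleisli}, a morphism of $\mC^\dagger$ is therefore monadic if and only if it is a right adjoint and is objectwise essentially surjective. Both properties are stable under composition. It follows that $\EM(\mC)$ is closed in $\mC^\dagger$ under Eilenberg-Moore objects. Hence a morphism of $\EM(\mC)$ is monadic there if and only if it is monadic in $\mC^\dagger$.

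(2): Let $j:\mC\subset\EM(\mC)$ be the embedding. Restriction of $\mP(\mD)$-valued 2-functors along $j$ has the fully faithful right adjoint $j_*$, where $j_*F(\Phi)$ is the $\Phi$-weighted limit of $F$. This formula defines a 2-functor on all of $\mC^\dagger$, which is right adjoint to $Z\mapsto\Mor_{\mP(\mD)}(Z,F(-))$. So $j_*F$ preserves Eilenberg-Moore objects.

Every object of $\EM(\mC)$ is the Eilenberg-Moore object of a monad in $\mC$. Hence $j_*F$ lands in $\mD$ if $F$ does. If $G$ preserves Eilenberg-Moore objects, then the unit $G\to j_*j^*G$, which is invertible on $\mC$, is invertible everywhere for the same reason. So the adjunction restricts to the claimed equivalence.

(3): We apply Theorem \ref{duality} (1) to $\EM(\mC)$ and restrict to the full subcategory $\Mnd(\mC)\subset\Mnd(\EM(\mC))$. By (2), $\EM$ is a functor whose values on morphisms preserve monadic morphisms. So naturality follows from that of $\End$.

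(4): We have $\Mor(X^T,X'^S)\simeq\Mor(X^T,X')^S\simeq\Kl_T(X')^S$. By (3),
\[
\Mor_{\Mnd(\mC)}(T,S)\simeq\Mor_\mC(X,X')\times_{\Mor(X^T,X')}\Mor(X^T,X'^S),
\]
which gives the second formula.
\end{proof}

\subsection{The composite of a distributive law}

A \emph{distributive law} in $\mC$ is a monad in $\Mnd(\mC)$. It is a monad on some $T\in\Mnd(\mC)$, and its image in $\mC$ is a second monad $S$ on the same object $X$. By Theorem \ref{completion} (3), it is equivalently a monad $(\bar S,S)$ on the object $U_T:X^T\to X$ of $\Ar(\EM(\mC))$. We call $\bar S$ a \emph{lift} of $S$ to $X^T$.

\begin{theorem}\label{mndmonad}
The functor $\Mnd:\TwoCat\to\TwoCat$ underlies a monad. The unit sends an object to its identity monad. The multiplication sends a distributive law to the monad of the composite
\[
(X^T)^{\bar S}\to X^T\to X
\]
in $\EM(\mC)$, whose underlying endomorphism is $ST$.
\end{theorem}

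\begin{proof}
Let $\mathbf K\subset\TwoCat$ be the following subcategory. Its objects admit Eilenberg-Moore objects and have monadic morphisms closed under composition. Its morphisms preserve Eilenberg-Moore objects.

The diagonal of $[1]$ makes $\Ar=\FUN([1],-)$ a monad on $\TwoCat$. The unit forms identity morphisms, and the multiplication forms the diagonal of a square. For $\mE\in\mathbf K$, Eilenberg-Moore objects in $\Ar(\mE)$ exist and are formed objectwise. So a morphism of $\Ar(\mE)$ is monadic if and only if it is a right adjoint with monadic components. Hence the monad $\Ar$ restricts to $\mathbf K$.

Let $\mathbf P$ be the $\infty$-category of pairs $(\mE,\mC)$, where $\mE\in\mathbf K$ and $\mC\subset\mE$ is a full subcategory closed under equivalences. Morphisms are the morphisms of $\mathbf K$ that preserve the subcategories. The forgetful functor $\mathbf P\to\mathbf K$ is faithful, in the sense that it induces inclusions of path components on mapping spaces. The endofunctor $\Ar$ lifts to $\mathbf P$ by
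\[
M(\mE,\mC):=(\Ar(\mE),\ \Ar(\mE)^\mon\times_\mE\mC).
\]
The unit of $\Ar$ lifts to $M$ because identities are monadic. The subcategory in $M^2(\mE,\mC)$ consists of the monadic morphisms $m:w\to v$ of $\Ar(\mE)$ such that $v$ is monadic with target in $\mC$. The diagonal of such a square is $v\circ\ev_0(m)$, which is monadic since $\mE\in\mathbf K$. So the multiplication lifts as well.

The monoidal functor from endomorphisms of the arrow $\mathbf P\to\mathbf K$ to endomorphisms of $\mathbf K$ is faithful. So the endomorphism operad of $M$ is a union of path components in that of $\Ar$. It contains the unit and the multiplication, and hence all their composites. Therefore the monad structure lifts to $M$.

By Theorem \ref{completion} (1) and (2), the functor $\pi:\mathbf P\to\TwoCat$, $(\mE,\mC)\mapsto\mC$, has the fully faithful left adjoint $\lambda:\mC\mapsto(\EM(\mC),\mC)$. By Theorem \ref{duality} (1), $\End$ is a natural equivalence $\pi M\simeq\Mnd\circ\pi$. So the monad of the composite adjunction
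\[
\TwoCat\rightleftarrows\mathbf P\rightleftarrows\LMod_M(\mathbf P)
\]
has underlying functor $\pi M\lambda\simeq\Mnd$. Its unit is induced by that of $M$. Its multiplication is
\[
\pi M\lambda\pi M\lambda\to\pi MM\lambda\to\pi M\lambda.
\]
The first map is an equivalence because $\pi M\simeq\Mnd\circ\pi$ and $\pi$ inverts the counit. It identifies a distributive law with the Eilenberg-Moore object of $(\bar S,S)$ in $\Ar(\EM(\mC))$. The second map takes the diagonal $(X^T)^{\bar S}\to X$ of this square. If $F_T$ is the left adjoint of $U_T$, the monad of the diagonal has underlying endomorphism $U_T\bar SF_T\simeq SU_TF_T\simeq ST$.
\end{proof}

\begin{corollary}
Let $\mC$ admit Eilenberg-Moore objects. Then $\Mnd(\Mnd(\mC))$ is equivalent to the $(\infty,2)$-category $\Mnd(\Ar(\mC)^\mon)$ of lifts of monads along monadic morphisms. For every such lift, the morphism $(X^T)^{\bar S}\to X$ of $\mC$ is the Eilenberg-Moore object of the composite monad $ST$.
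\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{duality} (1). By Theorem \ref{completion} (2), the identity of $\mC$ extends to a 2-functor $\EM(\mC)\to\mC$ that preserves Eilenberg-Moore objects. We apply it to the composite in Theorem \ref{mndmonad}, which is monadic in $\EM(\mC)$.
\end{proof}

\section{The duality for $(\infty,n)$-categories}

In this section $\mV$ is a cartesian closed presentable $\infty$-category with a left adjoint functor $\Cat\to\mV$ that preserves finite products. We write $\tau:\mV\to\Cat$ for the right adjoint. For $\mV=(\infty,n-1)\mathrm{Cat}$ with $2\leq n\leq\infty$, the $\mV$-enriched $\infty$-categories \cite{GH} are the $(\infty,n)$-categories.

\begin{notation}
Let $\mC$ be a $\mV$-enriched $\infty$-category and $\theta\in\mV$. Let $\mC_\theta$ be the $(\infty,2)$-category obtained by changing enrichment along the limit-preserving functor $A\mapsto\tau(A^\theta)$. This is functorial in $\theta\in\mV^\op$. For the final object we obtain the underlying $(\infty,2)$-category $\mC_*$, and $\mC_*\to\mC_\theta$ is essentially surjective.
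\end{notation}

\begin{definition}
Monads and adjunctions in $\mC$ are those of $\mC_*$. A right adjoint $Y\to X$ with monad $T$ is \emph{monadic} in $\mC$, or an \emph{Eilenberg-Moore object} of $T$, if it is monadic in $\mC_\theta$ for every $\theta$.
\end{definition}

The 2-functors $\tau((-)^\theta)$ preserve weighted limits and are jointly conservative. So the condition says that $\Mor_\mC(Z,Y)$ is the $W$-weighted limit of $\Mor_\mC(Z,T)$ in $\mV$ for every $Z$, which is the usual enriched universal property.

\begin{construction}\label{vmnd}
We give the $\infty$-category $\widehat\mV$ of presheaves of large spaces on $\mV$ the cartesian structure. Products in $\widehat\mV$ are formed objectwise. So a $\widehat\mV$-enriched $\infty$-category with space of objects $O$ is the same as a functor from $\mV^\op$ to Segal spaces with space of objects $O$. Consequently, every functor $B$ from $\mV^\op$ to $\infty$-categories defines a $\widehat\mV$-enriched $\infty$-category. Its objects are those of $B(*)$, and its morphism objects are the presheaves $\theta\mapsto\Map_{B(\theta)}(-,-)$.

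Let $\Mnd(\mC)$ be the $\widehat\mV$-enriched $\infty$-category defined by the underlying $\infty$-categories of the $\Mnd(\mC_\theta)$. Thus
\[
\Mor_{\Mnd(\mC)}(T,S)(\theta)=\Map_{\Mnd(\mC_\theta)}(T,S).
\]
The morphism objects of the enriched arrow category $\Ar(\mC)$ are pullbacks of those of $\mC$, so $\Ar(\mC)_\theta\to\Ar(\mC_\theta)$ is an embedding. Hence the same procedure applied to $\theta\mapsto\Ar(\mC_\theta)^\R$ yields $\Ar(\mC)^\R$, viewed as $\widehat\mV$-enriched via the Yoneda embedding. Naturality of Construction \ref{end} gives an enriched functor $\End:\Ar(\mC)^\R\to\Mnd(\mC)$.
\end{construction}

\begin{theorem}\label{enriched}
Let $\mC$ be a small $\mV$-enriched $\infty$-category.
\begin{enumerate}
\item For $g$ a right adjoint and $g'$ monadic, $\End$ induces an equivalence of morphism objects
\[
\Mor_{\Ar(\mC)}(g,g')\simeq\Mor_{\Mnd(\mC)}(\End(g),\End(g')).
\]
\item Let $\mC\subset\mD$ be a $\mV$-enriched embedding such that every monad of $\mC$ has an Eilenberg-Moore object in $\mD$. Then $\End$ induces an equivalence $\Ar(\mD)^\mon\times_\mD\mC\simeq\Mnd(\mC)$. The enriched Yoneda embedding has this property.
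\item The morphism objects of $\Mnd(\mC)$ lie in $\mV$, and its underlying $(\infty,2)$-category is $\Mnd(\mC_*)$.
\item If $\mC$ admits Eilenberg-Moore objects, $\End$ has a fully faithful $\mV$-enriched right adjoint with essential image $\Ar(\mC)^\mon$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1): At $\theta\in\mV$ the map is an equivalence by Theorem \ref{duality} (2) for $\mC_\theta$. This argument does not use that $\mC$ is small.

(2): Every $\mC_\theta\to\mD_\theta$ is an embedding, so $\Mnd(\mC)\to\Mnd(\mD)$ is an embedding. The functor in question is fully faithful by (1) for $\mD$, and essentially surjective by assumption.

Now let $\mD$ be the $\infty$-category of enriched presheaves on $\mC$, which is presentably tensored over $\mV$. Then $\mD_*$ is presentably tensored over $\Cat$ and so admits small weighted limits. Its Eilenberg-Moore objects remain Eilenberg-Moore objects in every $\mD_\theta$, because $\Mor_{\mD_\theta}(Z,-)\simeq\Mor_{\mD_*}(\theta\cdot Z,-)$ as 2-functors on $\mD_*$, where $\theta\cdot Z$ is the tensor.

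(3): Let $\mD$ be as in (2). Then $\Mnd(\mC)$ is equivalent to the full subcategory of the $\mV$-enriched $\infty$-category $\Ar(\mD)$ spanned by the $U_T$ for monads $T$ in $\mC$. By Theorem \ref{duality} (1), the same objects span $\Mnd(\mC_*)$ in $\Ar(\mD)_*\simeq\Ar(\mD_*)$.

(4): By (1), $U_S$ represents the enriched presheaf $\Mor_{\Mnd(\mC)}(\End(-),S)$, and the counit $\End(U_S)\to S$ is an equivalence.
\end{proof}

\begin{remark}\label{fullylax}
For $n\geq3$ one could instead define morphisms of monads by the Gray tensor product of $(\infty,\infty)$-categories, so that their coherences become non-invertible. With that definition the duality is false.

To see this, let $\mC$ be the suspension of $\Adj$. This is the 3-category with objects $0,1$, trivial endomorphisms, $\Mor_\mC(0,1)=\Adj$ and $\Mor_\mC(1,0)=\emptyset$. Its only monads are the two identity monads, so it admits Eilenberg-Moore objects. Up to equivalence there are exactly two morphisms $\id_0\to\id_1$ in $\Ar(\mC)^\mon$, one for each object of $\Adj$.

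On the other hand, collapsing both ends of a Gray cylinder gives a suspension \cite[Lemma 2.5.1]{Masuda}. So the fully lax transformations between the two identity monads are the monads in $\Adj$, or the comonads in $\Adj$ for the opposite convention. In either case there are at least three inequivalent ones: the two identities and the one induced by the walking adjunction.
\end{remark}

\end{document}
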